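\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\RA}{\mathbf A}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title[Strong approximation for norm varieties]{Strong approximation for norm varieties by descent and Dirichlet's theorem}
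\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Cao, Wei and Xu on strong approximation with Brauer--Manin obstruction for the smooth locus of
$$\prod_{i=1}^m N_{L_i/k}(x_i)=c\prod_{j=1}^n p_j(t)^{e_j}.$$
When every field $k[t]/(p_j(t))$ contains one of the $L_i$, the proof uses only descent, Dirichlet's theorem and the Chinese remainder theorem. Their unconditional theorem also allows the alternative hypothesis $[L_i:k]\mid e_j$. We show that this part is false as stated, and we prove a corrected form of it. The same construction gives their theorem for cyclic extensions under Schinzel's hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Much less is known about integral points than about rational points on the norm varieties
\begin{equation}\label{eq}
\prod_{i=1}^m N_{L_i/k}(x_i)=P(t),\qquad P(t)=c\prod_{j=1}^n p_j(t)^{e_j}.
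\end{equation}
Here $m,n\geq 1$, the $L_i/k$ are finite extensions of number fields, $c\in k^\times$, the $p_j$ are distinct monic irreducible polynomials over $k$, and $e_j\geq 1$. Strong approximation theorems for \eqref{eq} have come from two methods:

$\bullet$ descent. The universal torsors were computed by Heath-Brown and Skorobogatov \cite{HBS} and by Derenthal, Smeets and Wei \cite{DSW}. Derenthal and Wei \cite{DW} used them for a quartic norm and an irreducible quadratic polynomial with a root in the quartic field.

$\bullet$ fibration over the $t$-line. Colliot-Th\'el\`ene and Harari \cite{CTH} developed this method for strong approximation. Cao, Wei and Xu \cite{CWX} adapted it to \eqref{eq} in arbitrary degree.

The fibration method has to deal with fibers whose Brauer groups are infinite modulo constants. In \cite{CWX} a torus action reduces these groups to finite ones. The finite groups are controlled by Harari's formal lemma and computations of residues, and strong approximation for tori is then applied to a well chosen fiber.

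In this paper we return to descent, and none of these steps is needed. The torsors are given by equations $t-\theta=\alpha N(y)$, where $\theta$ is the tuple of roots of the $p_j$. The point is to choose $y$ \emph{before} $t$, and to solve this equation only approximately. Dirichlet's theorem provides a $y$ with squarefree norm. The Chinese remainder theorem then provides a $t$ such that
$$u=\frac{t-\theta}{\alpha N(y)}$$
is close to $1$ at a given finite set of primes and integral at the others. The hypothesis on the fields $L_i$ serves only to absorb the error $u$ into the variables $x_i$.

We use the following notation. The set of archimedean primes of $k$ is $\infty_k$. For a finite set of primes $S\supset\infty_k$, we put $S_f=S\setminus\infty_k$ and write $\fo_{k,S}$ for the ring of $S$-integers. The ring of integers of $k_v$ is $\fo_v$, and $\RA_k$, $\RA_k^f$ are the rings of adeles and of finite adeles. For a finite \'etale $k$-algebra $F$ we put $F_v=F\otimes_kk_v$. A prime of $F$ is a prime of one of its field factors. The \emph{conjugates at $v$} of an element of $F$ or $F_v$ are its images under the $k_v$-algebra homomorphisms $F_v\to\bar k_v$, one for each homomorphism. For a variety $X$ over $k$, we put $\Br_1(X)=\ker[\Br(X)\to\Br(X_{\bar k})]$, and $X(\RA_k)^{\Br_1(X)}$ is the set of adelic points orthogonal to this group.

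\begin{defi}
A variety $X$ satisfies \emph{strong approximation off $\infty_k$ with respect to $\Br_1(X)$} if the image of $X(\RA_k)^{\Br_1(X)}$ in $X(\RA_k^f)$ lies in the closure of $X(k)$.
\end{defi}

From now on $Y$ is the affine variety \eqref{eq}, $X$ is its smooth locus and $k_j=k[t]/(p_j(t))$. All singular points of $Y$ lie over the roots of $P$. Let $J$ be the set of indices $j$ such that some $L_i$ embeds in $k_j$ over $k$, and consider the open subset
\begin{equation}\label{xprime}
X'=X\cup\Big\{\prod_{j\in J}p_j(t)\neq0\Big\}\subset Y.
\end{equation}
Our main result, proved in \S3, is unconditional.

\begin{thm}\label{main}
Suppose that for each $j$ there is an $i$ such that $L_i$ embeds in $k_j$ over $k$ or $[L_i:k]$ divides $e_j$. Then the image of $X(\RA_k)^{\Br_1(X)}$ in $X'(\RA_k^f)$ lies in the closure of $X(k)$.

In particular, if every $k_j$ contains a copy of some $L_i$ over $k$, then $X'=X$, and $X$ satisfies strong approximation off $\infty_k$ with respect to $\Br_1(X)$.
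\end{thm}

This is \cite[Theorem 1.2]{CWX} with one correction. That theorem has $X(\RA_k^f)$ in place of $X'(\RA_k^f)$. The two statements are identical unless some $j$ satisfies only the divisibility hypothesis. In that case the version with $X(\RA_k^f)$ is \emph{false} in general, by Example \ref{counter}. The correction allows the approximating point to reduce, at unspecified primes, to a singular point of $Y$ over a root of such a $p_j$. In every case Theorem \ref{main} gives approximation in $Y(\RA_k^f)$. This is the smooth strong approximation of \cite[\S2]{DW}, which is the property used to find integral solutions of \eqref{eq}.

Under Schinzel's hypothesis one can arrange that the components of $u$ are prime, and absorb them by Hasse's norm theorem. This proves the second theorem of Cao, Wei and Xu \cite[Theorem 1.3]{CWX}, which needs no correction.

\begin{thm}\label{cyclic}
Assume Schinzel's hypothesis, and suppose that one of the extensions $L_i/k$ is cyclic. Let $(M_v)\in X(\RA_k)^{\Br_1(X)}$. Suppose that, for each real prime $v$, the function $t$ is unbounded on the connected component of $M_v$ in $X(k_v)$. Then the image of $(M_v)$ in $X(\RA_k^f)$ lies in the closure of $X(k)$.

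In particular, if $t$ is unbounded on every connected component of $X(k_v)$ for every real $v$, then $X$ satisfies strong approximation off $\infty_k$ with respect to $\Br_1(X)$.
\end{thm}

The analogue for weak approximation is due to Smeets \cite{Sm}. Rational points on general fibrations whose fibers are split by cyclic extensions are treated by Harpaz, Wei and Wittenberg \cite{HWW}. We deal only with \eqref{eq}, and not with the other torus fibrations considered in \cite{CWX}.

The counterexample occupies \S2, and the later sections do not depend on it. Theorem \ref{main} is proved in \S3 and Theorem \ref{cyclic} in \S4.

\section{An obstruction at $\infty_k$}

A bounded real component can prevent strong approximation; see \cite[Example 6.2]{DW} and \cite[\S2]{CWX}. The following example is modeled on this phenomenon. Its bounded component, over $0<t<1$, appears only when the singular points are removed.

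\begin{exam}\label{counter}
Let $X$ be the smooth locus of the surface
$$x^2+y^2=t^2(t-1)^2$$
over $\BQ$. Thus $m=1$, $L_1=\BQ(\sqrt{-1})$ and $[L_1:\BQ]=e_1=e_2=2$. There is a point of $X(\RA_\BQ)^{\Br(X)}$ whose image in $X(\RA_\BQ^f)$ is not in the closure of $X(\BQ)$.
\end{exam}

\begin{proof}
The smooth locus is given by $(x,y)\neq(0,0)$. The same equation and condition define a model $\mathcal X$ over $\BZ[1/2]$. Let $W=\prod_pW_p$ be the open subset of $X(\RA_\BQ^f)$ given by
$$W_2=X(\BQ_2)\cap\{t\in\tfrac12+2\BZ_2\},\qquad W_5=\mathcal X(\BZ_5)\cap\{t\in5\BZ_5\},\qquad W_p=\mathcal X(\BZ_p)\quad(p\neq2,5).$$
The rational point $M=(\frac14,0,\frac12)$ lies in $W_p$ for $p\neq5$. Choose $i\in\BZ_5$ with $i^2=-1$. The equations
$$x+iy=\tfrac14,\qquad x-iy=4t^2(t-1)^2$$
define an affine line in $X_{\BQ_5}$ through $M$. Its point $M_5$ with $t=0$ lies in $W_5$. Since $\Br(\mathbb A^1_{\BQ_5})=\Br(\BQ_5)$, each element of $\Br(X)$ has the same value in $\Br(\BQ_5)$ at $M$ and at $M_5$. Hence the adelic point equal to $M_5$ at $5$ and to $M$ elsewhere is orthogonal to $\Br(X)$. Its finite part lies in $W$.

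Suppose that $(x,y,t)\in X(\BQ)\cap W$. Then $a=2t$ is an integer with $a\equiv1\pmod 4$ and $5\mid a$. No prime $p\equiv3\pmod4$ divides $a(a-2)$, since it would divide both $x$ and $y$. Therefore $|a|\equiv|a-2|\equiv1\pmod4$. This forces $a>0$ and $a-2<0$. So $a=1$, which contradicts $5\mid a$.
\end{proof}

\begin{rem}
The proof of \cite[Corollary 3.6]{CWX} writes each $p_j(t)^{e_j}$ as a norm in order to obtain a section of $X\to\mathbb A^1_k$. Under the divisibility hypothesis this gives only a section of $Y\to\mathbb A^1_k$. In the example it is $t\mapsto(t(t-1),0,t)$, which passes through both singular points.
\end{rem}

\section{Descent and elements of squarefree norm}

Put
$$L=\prod_{i=1}^mL_i,\qquad A=\prod_{j=1}^nk_j,\qquad E=L\otimes_kA=\prod_{j=1}^nL\otimes_kk_j,$$
and let $\theta=(\theta_j)\in A$ be the class of $t$. For $a=(a_j)$ in $A$ or $E$, write $a^e=(a_j^{e_j})$. Equation \eqref{eq} becomes
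$$N_{L/k}(x)=c\,N_{A/k}\big((t-\theta)^e\big).$$

We recall two general facts of descent theory. Let $Z$ be a smooth geometrically integral variety over $k$ such that $\bar k[Z]^\times=\bar k^\times$ and $\Pic(Z_{\bar k})$ is finitely generated.

(T1) Every point of $Z(\RA_k)^{\Br_1(Z)}$ lifts to an adelic point of some universal torsor over $Z$ (\cite{CTS87}, \cite[Theorem 3]{Sk}).

(T2) Let $V\subset Z$ be a dense open subset with $\Pic(V_{\bar k})=0$, and let $Q\to G$ be the surjection of tori dual to
$$\dv:\ \bar k[V]^\times/\bar k^\times\longrightarrow\Div_{Z_{\bar k}\setminus V_{\bar k}}(Z_{\bar k}).$$
Over $V$, every universal torsor of $Z$ is the pull-back of $Q\to G$ along the morphism $V\to G$ defined by some Galois-equivariant section of $\bar k[V]^\times\to\bar k[V]^\times/\bar k^\times$ (\cite[Theorem 2.3.1, Corollary 2.3.4]{CTS87}).

The Brauer group enters the proofs only through the next proposition. When $L$ is a field, the computation is that of \cite[Proposition 2 and the remark after it]{DSW}, which follows \cite[Theorem 2.2]{HBS}.

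\begin{prop}\label{descent}
Let $(M_v)\in X(\RA_k)^{\Br_1(X)}$. There are $\xi\in L^\times$ and $\alpha\in A^\times$ with
\begin{equation}\label{const}
N_{L/k}(\xi)=c\,N_{A/k}(\alpha^e)
\end{equation}
such that, for every $v$, each neighborhood of $M_v$ in $X(k_v)$ contains a point $(x_v,t_v)$ with
\begin{equation}\label{torsor}
t_v-\theta=\alpha N_{E/A}(y_v),\qquad x_v=\xi N_{E/L}(y_v^e)\qquad\text{for some }y_v\in E_v^\times.
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma$ and $\rho$ run over the $k$-algebra homomorphisms $L\to\bar k$ and $A\to\bar k$. Put $e_\rho=e_j$ if $\rho$ factors through $k_j$. Over $\bar k$, the variety $Y$ is the integral hypersurface
$$\prod_\sigma x_\sigma=c\prod_\rho(t-\rho(\theta))^{e_\rho}.$$
Let $V\subset X$ be defined by $P(t)\neq0$. Then $V_{\bar k}$ is the product of a torus and an open subset of the affine line. So $\Pic(V_{\bar k})=0$, and $\bar k[V]^\times$ is generated by $\bar k^\times$, the $x_\sigma$ and the $t-\rho(\theta)$. The complement of $V_{\bar k}$ in $X_{\bar k}$ is the union of the prime divisors $D_{\sigma\rho}=\{x_\sigma=0,\ t=\rho(\theta)\}$, which therefore generate $\Pic(X_{\bar k})$. We have
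\begin{equation}\label{div}
\dv(t-\rho(\theta))=\sum_\sigma D_{\sigma\rho},\qquad\dv(x_\sigma)=\sum_\rho e_\rho D_{\sigma\rho}.
\end{equation}
If $\prod x_\sigma^{a_\sigma}\prod(t-\rho(\theta))^{b_\rho}$ has divisor zero, then $b_\rho=-a_\sigma e_\rho$ for all $\sigma$ and $\rho$, and this function is a power of $c$. Thus $\bar k[X]^\times=\bar k^\times$.

By (T1), the point $(M_v)$ lifts to a universal torsor $\mathcal T\to X$. Apply (T2) to $\mathcal T$. The divisors $D_{\sigma\rho}$ are permuted in the same way as the homomorphisms $\sigma\otimes\rho:E\to\bar k$, so $Q=\Res_{E/k}(\mathbb G_m)$. An equivariant section has the form
$$[x_\sigma]\mapsto x_\sigma/\sigma(\xi),\qquad[t-\rho(\theta)]\mapsto(t-\rho(\theta))/\rho(\alpha)$$
with $\xi\in L^\times$ and $\alpha\in A^\times$. It respects the relation $\sum[x_\sigma]=\sum e_\rho[t-\rho(\theta)]$, which gives \eqref{const}. By \eqref{div}, the equations of $\mathcal T$ over $V$ are those in \eqref{torsor}. Since $\mathcal T\to X$ is smooth, the image of $\mathcal T(k_v)$ is an open neighborhood of $M_v$. The proposition follows because $V(k_v)$ is dense in $X(k_v)$.
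\end{proof}

Given $\xi$ and $\alpha$, call a finite set $S\supset\infty_k$ of primes of $k$ \emph{large} if $S_f\neq\emptyset$ and if, outside $S$,

$\bullet$ the algebra $E/k$ is unramified and the $p_j$ have integral coefficients;

$\bullet$ the elements $c,\xi,\alpha$ and the discriminant of $p_1\cdots p_n$ are units.

For such an $S$, equation \eqref{eq} with $x$ in the ring of $S$-integers of $L$ defines a model $\mathcal Y$ of $Y$ over $\fo_{k,S}$. Let $\mathcal X$ be the smooth locus of $\mathcal Y$ over $\fo_{k,S}$, and define $\mathcal X'\subset\mathcal Y$ as in \eqref{xprime}. For $v\notin S$ the following statements hold.

(a) If $t\in\fo_v$, then at most one conjugate of $t-\theta$ at $v$ is a non-unit.

(b) If $(x,t)\in\mathcal Y(\fo_v)$ and at most one conjugate of $x$ at $v$ is a non-unit, then $(x,t)\in\mathcal X(\fo_v)$.

Statement (a) holds because the conjugates of $\theta$ are distinct modulo $v$. For (b), the $x_\sigma$ and $t$ are coordinates over an unramified extension of $\fo_v$, and one of the partial derivatives of $\prod_\sigma x_\sigma$ is a unit at the given point.

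For $y\in E^\times$ and $t\in k$, and likewise over $k_v$, we measure the failure of the first equation of \eqref{torsor} by
$$u(y,t)=\frac{t-\theta}{\alpha N_{E/A}(y)}\in A.$$
In the next lemma the set $\mathcal Q$ and the signs are needed only in \S4.

\begin{lem}\label{squarefree}
Let $S$ be large and let $y_v\in E_v^\times$ for $v\in S$. Let $\mathcal Q$ be a finite set of primes of $E$ of degree one over $k$, lying above distinct primes of $k$ outside $S$. There is $y\in E^\times$ such that

\textup{(1)} $y$ is arbitrarily close to $y_v$ for $v\in S_f$, and $y/y_v$ is positive at the real primes of $E$ above each real $v$;

\textup{(2)} $y$ is integral outside $S$ and divisible by every prime in $\mathcal Q$, and $\ord_v(N_{E/k}(y))\leq1$ for all $v\notin S$.

\noindent Let $R$ be the finite set of primes $v\notin S$ dividing $N_{E/k}(y)$. Then moreover

\textup{(3)} for $v\in R$, the open set $T_v=\{t\in\fo_v:\ u(y,t)\text{ is a unit above }v\}$ is not empty.
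\end{lem}

\begin{proof}
We treat the field factors $F$ of $E$ one after another. By weak approximation, choose $y_0\in F^\times$ satisfying the conditions that (1) imposes on the $F$-component. Let $\mathfrak a$ be the prime-to-$S$ part of the ideal $(y_0)$, and let $\mathfrak b$ be the product of the primes of $F$ in $\mathcal Q$. Let $\mathfrak m$ be the modulus formed by the real primes of $F$ and high powers of the primes above $S_f$.

By Dirichlet's theorem, every ray class modulo $\mathfrak m$ contains infinitely many primes of degree one over $k$. Choose such a prime $\mathfrak r$ in the class of $\mathfrak a\mathfrak b^{-1}$, above a prime of $k$ that does not lie below $\mathcal Q$ and was not used for an earlier factor. Then $\mathfrak r\mathfrak b=\lambda\mathfrak a$ with $\lambda\equiv1\pmod{\mathfrak m}$. Take $\lambda y_0$ as the $F$-component of $y$. Its ideal outside $S$ is $\mathfrak r\mathfrak b$, so (1) and (2) hold.

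Let $v\in R$. The element $b=\alpha N_{E/A}(y)$ is integral above $v$, and $\ord_v(N_{A/k}(b))=1$. So $b$ is a uniformizer at one prime $w\mid v$ of $A$, with $A_w=k_v$, and a unit at the others. Let $\theta_w\in\fo_v$ be the image of $\theta$ in $A_w$, let $\pi$ be a uniformizer of $k_v$, and put $t=\theta_w+\pi$. By (a), the elements $t-\theta$ and $b$ have the same valuation at every prime above $v$. Hence $t\in T_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(M_v)\in X(\RA_k)^{\Br_1(X)}$, and take $\xi,\alpha$ from Proposition \ref{descent}. Every neighborhood of the image of $(M_v)$ in $X'(\RA_k^f)$ contains a set
$$W=\prod_{v\in S_f}W_v\times\prod_{v\notin S}\mathcal X'(\fo_v),$$
where $S$ is large and $W_v$ is an open neighborhood of $M_v$ in $X(k_v)$. We look for a rational point in $W$. For $v\in S$ choose $x_v,t_v,y_v$ as in \eqref{torsor}, with $(x_v,t_v)\in W_v$ for $v\in S_f$.

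For each $j$ we define a polynomial map $\nu_j:k_j\to L$, using the norm identities behind the section in \cite[Corollary 3.6]{CWX}. If $j\in J$, fix an $i$ and an embedding $L_i\subset k_j$. If $j\notin J$, fix an $i$ with $[L_i:k]\mid e_j$. The $i$-th component of $\nu_j(a)$ is
$$N_{k_j/L_i}(a)^{e_j}\quad\text{if }j\in J,\qquad N_{k_j/k}(a)^{e_j/[L_i:k]}\quad\text{if }j\notin J,$$
and its other components are $1$. In both cases $\nu_j(1)=1$ and $N_{L/k}(\nu_j(a))=N_{k_j/k}(a)^{e_j}$. For a point $(y,t)$ of $\Res_{E/k}(\mathbb G_m)\times\mathbb A^1_k$, write $u(y,t)=u=(u_j)$ and put
\begin{equation}\label{formula}
x=\xi\,N_{E/L}(y^e)\prod_{j=1}^n\nu_j(u_j).
\end{equation}
By \eqref{const},
$$N_{L/k}(x)=c\,N_{A/k}\big((\alpha N_{E/A}(y)\,u)^e\big)=P(t).$$
So $(y,t)\mapsto(x,t)$ is a morphism $\Phi:\Res_{E/k}(\mathbb G_m)\times\mathbb A^1_k\to Y$. Since $u(y_v,t_v)=1$, it sends $(y_v,t_v)$ to $(x_v,t_v)$. For $v\in S_f$, choose an open neighborhood $U_v\times T_v$ of $(y_v,t_v)$ that $\Phi$ maps into $W_v$.

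Take $y$ and $R$ from Lemma \ref{squarefree}, with $\mathcal Q=\emptyset$ and $y\in U_v$ for $v\in S_f$. By the Chinese remainder theorem, there is $t\in\fo_{k,S}$ lying in $T_v$ for all $v\in S_f\cup R$. The point $(x,t)=\Phi(y,t)$ lies in $W_v$ for $v\in S_f$, and so it belongs to $X(k)$. The elements $y$ and $u$ are integral outside $S$, and hence so is $x$. It remains to check that $(x,t)\in\mathcal X'(\fo_v)$ for $v\notin S$.

If $v\in R$, then $u$ is a unit above $v$, and exactly one conjugate of $y$ at $v$ is a non-unit. Each conjugate of $y$ enters only one conjugate of $x$ in \eqref{formula}, so (b) applies.

If $v\notin R$, then $y$ is a unit above $v$, and $u$ is a unit multiple of $t-\theta$. If $\prod_{j\in J}p_j(t)$ is a unit at $v$, then $(x,t)\in\mathcal X'(\fo_v)$ by definition. Otherwise (a) shows that exactly one conjugate $\rho(u)$ is a non-unit, and that $\rho$ factors through $k_j$ for some $j\in J$. This conjugate enters only one conjugate of $x$, namely the one given by the restriction of $\rho$ to $L_i\subset k_j$. Again (b) applies.
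\end{proof}

\section{Application of Schinzel's hypothesis to cyclic norms}

The notation of \S3 remains in force. The maps $\nu_j$ are no longer available, so we absorb $u$ into $y$ instead.

Schinzel's hypothesis concerns finitely many irreducible polynomials in $\BZ[s]$ with positive leading coefficients, whose product has no fixed prime divisor. It asserts that they take prime values simultaneously at infinitely many positive integers. We use the following consequence, which is due to Serre.

\begin{lem}\label{serre}
Assume Schinzel's hypothesis. There is a finite set $S_0\supset\infty_k$ with the following property. Let $\Sigma\supset S_0$ be finite, let $T_v\subset k_v$ be a non-empty open set for each $v\in\Sigma_f$, and let $T_v$ be a half-line for each real $v$. Then there is $t\in\fo_{k,\Sigma}$, lying in all the $T_v$, such that each $p_j(t)$ generates the unit ideal or a maximal ideal of $\fo_{k,\Sigma}$.
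\end{lem}

\begin{proof}
When all the half-lines are unbounded above, this is Serre's hypothesis $(H_1)$. It follows from Schinzel's hypothesis, for any finite family of irreducible polynomials over $k$, by \cite[Proposition 4.1]{CTSD}. For each of the finitely many choices of directions of the half-lines, choose $a\in k^\times$ with the corresponding signs. Put in $S_0$ the primes at which $a$ is not a unit, and apply the first case to the polynomials $p_j(at)$. This change of variable is taken from \cite[Proposition 4.2]{CWX}.
\end{proof}

The next lemma is Hasse's norm theorem with a denominator fixed in advance. Reserving one auxiliary prime for each element of a finite group is a device of Harari \cite{Ha}, also used in \cite[Proposition 4.3]{CWX}. The use of reciprocity at the last prime goes back to Hasse and to \cite{CTS82}.

\begin{lem}\label{norm}
Let $F/k$ be a finite extension, $S\supset\infty_k$ a finite set of primes of $k$, and $K/F$ a cyclic extension unramified outside $S$. Let $U$ be a neighborhood of $1$ in $\prod_{v\in S_f}K_v^\times$. There is a finite set $\mathcal Q$ of primes of $K$ of degree one over $k$, lying above distinct primes of $k$ outside $S$ and outside any prescribed finite set, with the following property.

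Suppose that $u\in F^\times$ is positive at the real primes, is sufficiently close to $1$ above $S_f$, and generates the unit ideal or a maximal ideal of the ring of $S$-integers of $F$. Then $u=N_{K/F}(z)$ for some $z\in K^\times\cap U$ such that the ideal $z\prod_{\fq\in\mathcal Q}\fq$ is integral outside $S$.
\end{lem}

\begin{proof}
Let $\gamma$ generate $\Gal(K/F)$. We may assume that $U$ is a $\gamma$-stable open subgroup. Let $I_K$ be the idele group of $K$, and let $H$ be the subgroup of ideles that lie in $U$ above $S_f$ and are units outside $S$. The group $I_K/K^\times H$ is a quotient of a ray class group, so it is finite. For a finite prime $\fq$ of $K$, let $\pi_\fq$ be an idele that is a uniformizer at $\fq$ and $1$ elsewhere. By Dirichlet's theorem we can choose $\mathcal Q$, subject to the stated conditions, so that the $\pi_\fq$ with $\fq\in\mathcal Q$ represent all classes of $I_K/K^\times H$.

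The group $N_{K/F}(U)$ is open, so we may assume that it contains $u$. Then $u$ is a local norm at all primes above $S$. At a prime outside $S$ where $u$ is a unit, it is the norm of a unit. At most one prime remains. By the reciprocity law $u$ is a local norm there too, and it is the norm of an integral element because it is integral. Thus $u=N_{K/F}(\mathbf z)$ for an idele $\mathbf z$ that lies in $U$ above $S_f$ and is integral outside $S$.

By Hasse's norm theorem, $u=N_{K/F}(z_0)$ with $z_0\in K^\times$. By Hilbert's Theorem 90 for ideles, $\mathbf z=z_0\,\mathbf a/\gamma(\mathbf a)$ with $\mathbf a\in I_K$. Write $\mathbf a=a\pi_\fq h$ with $a\in K^\times$, $\fq\in\mathcal Q$ and $h\in H$, and put
$$z=z_0\,\frac{a}{\gamma(a)}=\mathbf z\cdot\frac{\gamma(\pi_\fq)}{\pi_\fq}\cdot\frac{\gamma(h)}{h}.$$
The first expression shows that $z\in K^\times$ has norm $u$. The second shows that $z\in U$ and that $z\fq$ is integral outside $S$.
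\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Brauer classes are constant on the connected components of $X(k_v)$ for real $v$. After moving $M_v$ in its component, we may therefore assume that $t(M_v)$ lies in an open half-line $T_v$ containing no root of $P$. Take $\xi,\alpha$ from Proposition \ref{descent}. We look for a rational point in
$$\prod_{v\in S_f}W_v\times\prod_{v\notin S}\mathcal X(\fo_v),$$
where $S\supset S_0$ is large and $W_v$ is an open neighborhood of $M_v$ in $X(k_v)$. For $v\in S$ choose $x_v,t_v,y_v$ as in \eqref{torsor}, with $(x_v,t_v)\in W_v$ for $v\in S_f$ and $t_v\in T_v$ for real $v$. For $v\in S_f$ choose an open subgroup $U_v\subset E_v^\times$ and an open neighborhood $T_v$ of $t_v$ such that
\begin{equation}\label{near}
y'\in y_vU_v,\quad t\in T_v,\quad u(y',t)=1\quad\Longrightarrow\quad\big(\xi N_{E/L}((y')^e),t\big)\in W_v.
\end{equation}

Let $L_i/k$ be cyclic. For each $j$ choose a field factor $K_j$ of $L_i\otimes_kk_j$. It is a factor of $E$, and it is cyclic over $k_j$. We embed $K_j^\times$ in $E^\times$, and likewise locally, by putting $1$ in the other factors. Apply Lemma \ref{norm} to $K_j/k_j$ and the inverse image of $\prod_{v\in S_f}U_v$. This gives sets $\mathcal Q_j$, which we take above disjoint sets of primes of $k$.

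Take $y$ and $R$ from Lemma \ref{squarefree}, with $\mathcal Q=\bigcup_j\mathcal Q_j$ and $y\in y_vU_v$ for $v\in S_f$. Then take $t$ from Lemma \ref{serre}, with $\Sigma=S\cup R$. If $(y,t)$ is chosen close enough to $(y_v,t_v)$ for $v\in S_f$, then $u=u(y,t)$ is as close to $1$ above $S_f$ as we wish. For real $v$ we have
$$u=\frac{t-\theta}{t_v-\theta}\,N_{E/A}(y_v/y).$$
Both factors are positive at the real primes of $A$ above $v$, by the choice of $T_v$ and Lemma \ref{squarefree}(1). Finally, $u_j$ is a unit above $R$. Outside $\Sigma$ it is a unit multiple of the integral element $t-\theta_j$, whose norm is $p_j(t)$. So each $u_j$ satisfies the hypotheses of Lemma \ref{norm}. Write $u_j=N_{K_j/k_j}(z_j)$ as in that lemma, and put
$$y'=yz_1\cdots z_n,\qquad x=\xi N_{E/L}((y')^e).$$

We have $u(y',t)=1$. Hence $(x,t)\in X(k)$, and $(x,t)\in W_v$ for $v\in S_f$ by \eqref{near}. Since $y$ is divisible by every prime in $\mathcal Q$, the element $y'$ is integral outside $S$. For $v\notin S$ we have
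$$\ord_v(N_{E/k}(y'))=\ord_v(p_1(t)\cdots p_n(t))\leq1.$$
Indeed, for $v\in R$ this follows from Lemma \ref{squarefree}(2), because $u$ is a unit above $v$. For $v\notin R$ it follows from the choice of $t$ and from (a). So at most one conjugate of $y'$ at $v$ is a non-unit, and the same is then true of $x$. By (b), $(x,t)\in\mathcal X(\fo_v)$.
\end{proof}

\end{document}
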